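\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\title[On generalized log canonical rings]
{On the log canonical rings of generalized klt pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Up to taking a Veronese subring, the section ring of any divisor on any
normal projective variety is the log canonical ring of a generalized klt
pair. The pair may be chosen to consist of a smooth projective variety $X$
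and a nef divisor $M$ on $X$ such that $K_X+M$ is nef.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Finite generation is a basic property that separates log canonical
divisors from arbitrary divisors. Much of the minimal model theory is now
formulated for the generalized pairs of Birkar--Zhang \cite{bz} (see also
\cite{bhu}), in which a nef divisor is added to the log canonical divisor.
This leads to the following question.

\begin{ques}\label{ques1.1}
Let $(X, B+M)$ be a projective generalized klt pair over $\mathbb C$ with
rational coefficients. Is the log canonical ring
$$
R(X, K_X+B+M):=\bigoplus_{m\geq 0}
H^0(X, \mathcal O_X(\lfloor m(K_X+B+M)\rfloor))
$$
finitely generated? If it is not, which graded rings occur?
\end{ques}

For usual pairs, that is, for $M=0$, finite generation holds in the klt
case by Fujino--Mori \cite{fm} and
Birkar--Cascini--Hacon--M\textsuperscript{c}Kernan \cite{bchm}.
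Fujino and Liu proved it for plt pairs of Kodaira dimension two in
\cite{fl}. A proof for all lc pairs, by way of the abundance conjecture,
is given in the recent preprint \cite{oai-abundance}.

A large part of this theory survives when $M\ne 0$. If $K_X+B+M$ is big,
then finite generation follows from \cite{bchm}. There is a canonical
bundle formula for generalized pairs whose boundary is effective on the
generic fiber (see \cite{filipazzi}). The preprint \cite{oai-mm}
establishes the existence of minimal models. The preprint \cite{oai-num}
shows that $K_X+B+M$ is numerically semi-ample if $(X, B)$ is klt,
$K_X+B$ is pseudo-effective, and both $M$ and $K_X+B+M$ are nef. On the
other hand, abundance is well known to fail for generalized pairs, and
Birkar and Hacon showed in \cite{bha} that their Iitaka volumes do not
satisfy the descending chain condition.

We answer Question \ref{ques1.1} up to Veronese subrings. The log canonical
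ring is by definition the section ring of a divisor, and it turns out
that this is the only restriction.

\begin{thm}[Main Theorem]\label{thm1.2}
Let $D$ be a $\mathbb Q$-Cartier $\mathbb Q$-divisor on a normal projective
variety $W$. Then there exist a smooth projective variety $X$, a nef
Cartier divisor $M$ on $X$, and a positive integer $k$ such that $K_X+M$ is
nef and
$$
R(X, K_X+M)\simeq R(W, kD)
$$
as graded $\mathbb C$-algebras.
\end{thm}

The pair in Theorem \ref{thm1.2} is smooth, has no boundary, and is its
own minimal model. Nevertheless, it can have any of the pathologies of
section rings that persist in Veronese subrings. Here are two of them.

\begin{cor}\label{cor1.3}
For each of the following properties, there exist a smooth projective
variety $X$ and a nef Cartier divisor $M$, with $K_X+M$ nef, having that
property.
\begin{itemize}
\item[(i)] $R(X, K_X+M)$ is not finitely generated, and
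$\kappa(X, K_X+M)$ is a prescribed integer $\kappa\geq 2$.
\item[(ii)] The Iitaka volume of $K_X+M$ is a transcendental number.
\end{itemize}
\end{cor}

In particular, the main theorem of \cite{fl} has no analogue for
generalized klt pairs. The proofs in \cite{fm} and \cite{fl} rest on the
nefness of the moduli part of the Iitaka fibration. We will see in
Corollary \ref{cor7.2} that, for generalized pairs, this moduli part can be
$kD-K_Y$, where $D$ is an arbitrary big divisor on the base $Y$ and
$k\gg 0$.

The heart of the paper is the following result in invariant theory. By a
vector group we mean a group $\mathbb G_a^N$.

\begin{thm}\label{thm1.4}
Let $D$ be a big Cartier divisor on a smooth projective variety $Y$ with
$\dim Y>0$. Then there exist a smooth projective variety $Z$ with an action
of a vector group $G$, a $G$-invariant ample divisor $L$ on $Z$, and a
positive integer $b$ such that $R(Z, L)^G\simeq R(Y, bD)$.
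\end{thm}

The closest earlier result known to us is Winkelmann's theorem
\cite{winkelmann} that the ring of regular functions of a normal
quasi-affine variety is the ring of invariants of a $\mathbb G_a$-action
on an affine variety. For our purpose it is essential that $Z$ is smooth
and projective and that $L$ is ample, since a large multiple of $L$ then
absorbs $K_Z$. We achieve this by Lagrange interpolation along a pencil.
The group acts by translations on a product of projective spaces, as it
does in the counterexamples of Nagata \cite{nagata} and Mukai \cite{mukai}
to Hilbert's fourteenth problem.

To pass from Theorem \ref{thm1.4} to Theorem \ref{thm1.2}, we twist $Z$ by a
$G$-torsor over an abelian variety which has only constant regular
functions. This idea is not new. It underlies the well-known example of
a nef divisor on the ruled surface defined by Atiyah's bundle (see
\cite{atiyah} and \cite[Example 1.7]{dps}), and Brion used torsors of this
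kind to construct rings that are not finitely generated in \cite{brion}.

The results of \cite{oai-abundance}, \cite{oai-mm}, and \cite{oai-num} are
not used in the proofs. All varieties are irreducible and defined over
$\mathbb C$. A divisor has integer coefficients unless it is called a
$\mathbb Q$-divisor.

\section{Section rings}\label{sec2}

Let $D$ be a $\mathbb Q$-divisor on a normal projective variety $W$. We
always regard sections as rational functions, so that
$$
H^0(W, \mathcal O_W(\lfloor D\rfloor))
=\{\varphi\in \mathbb C(W)^*\,|\, \ddiv \varphi+D\geq 0\}\cup\{0\}.
$$
The section ring of $D$ is
$$
R(W, D):=\bigoplus_{m\geq 0}H^0(W, \mathcal O_W(\lfloor mD\rfloor)).
$$
Its $k$-th Veronese subring is $R(W, kD)$. If $D$ is $\mathbb Q$-Cartier and
its Iitaka dimension $\kappa=\kappa(W, D)$ is nonnegative, then the Iitaka
volume of $D$ is
$$
\limsup_{m\to\infty}
\frac{\dim H^0(W, \mathcal O_W(\lfloor mD\rfloor))}{m^\kappa/\kappa!}.
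$$
For big $D$ this is the usual volume $\vol(D)$. The Iitaka dimension and
the Iitaka volume depend only on the graded ring $R(W, D)$.

The next lemma reduces Theorem \ref{thm1.2} to the case of big divisors. It
is standard; the same device is used in \cite[Section 7]{fl}.

\begin{lem}\label{lem2.1}
Let $D$ be a $\mathbb Q$-Cartier $\mathbb Q$-divisor on a normal projective
variety $W$ with $\kappa(W, D)>0$. Then $R(W, kD)\simeq R(Y, D_Y)$ for some
positive integer $k$ and some big Cartier divisor $D_Y$ on a smooth
projective variety $Y$ with $\dim Y>0$.
\end{lem}

\begin{proof}
After passing to a multiple and to a linearly equivalent divisor, we may
assume that $D$ is an effective Cartier divisor. Let
$K\subset \mathbb C(W)$ be the field generated by the spaces
$H^0(W, \mathcal O_W(mD))$ for $m\geq 0$. It is finitely generated of
transcendence degree $\kappa(W, D)$. By flattening (see \cite{rg}) and
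resolution of singularities, we may replace $W$ with a higher normal
projective model and $D$ with its pullback, and assume that there is an
equidimensional morphism $h:W\to Y$ onto a smooth projective variety with
$\mathbb C(Y)=K$. Then each prime divisor on $W$ is mapped onto $Y$ or
onto a prime divisor on $Y$. We define
$$
D':=\sum_P\left(\min_{h(Q)=P}\frac{\mult_Q D}{\mult_Q h^*P}\right)P,
$$
where $P$ and $Q$ denote prime divisors on $Y$ and $W$, respectively. For
$\varphi\in K^*$, the conditions $h^*\ddiv\varphi+mD\geq 0$ and
$\ddiv\varphi+mD'\geq 0$ are equivalent. Hence $R(W, D)=R(Y, D')$, and $D'$
is big. We take a Cartier multiple of $D'$ as $D_Y$.
\end{proof}

\section{Generalized pairs}\label{sec3}

We need very little of the theory. The general definitions can be found
in \cite{bz}.

\medskip

A projective generalized pair $(X, B+M)$ is given by a normal projective
variety $X$, an effective $\mathbb Q$-divisor $B$ on $X$, a log resolution
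$\phi:X'\to X$ of $(X, B)$, and a nef $\mathbb Q$-divisor $M'$ on $X'$ with
$M=\phi_*M'$, such that $K_X+B+M$ is $\mathbb Q$-Cartier. It is generalized
klt if all the coefficients of the $\mathbb Q$-divisor $B'$ defined by
$$
K_{X'}+B'+M'=\phi^*(K_X+B+M)
$$
are less than one. In this paper $X$ is smooth, $M$ is nef on $X$, and
$M'=\phi^*M$. Then $M$ has no effect on the singularities. In particular,
$(X, M)$ is generalized klt.

\medskip

Let $f:X\to Y$ be a morphism of smooth projective varieties with
$f_*\mathcal O_X=\mathcal O_Y$. Let $M$ be a nef divisor and let $B\leq 0$
be a divisor on $X$, so that $(X, B)$ is sub klt. Suppose that
$K_X+B+M\sim f^*N$ for a divisor $N$ on $Y$. For a prime divisor $P$ on $Y$,
we denote by $b_P$ the largest $t$ for which $(X, B+tf^*P)$ is sub lc over
the generic point of $P$. The discriminant part and the moduli part are
\begin{equation}\label{eq3.1}
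B_Y:=\sum_P(1-b_P)P\quad\text{and}\quad M_Y:=N-K_Y-B_Y.
\end{equation}
They will appear only in Corollary \ref{cor7.2}.

\section{Preliminary lemmas}\label{sec4}

This section contains three elementary lemmas. The first two are used to
construct the variety $Z$ of Theorem \ref{thm1.4}, and the third one is used
to construct $X$ from $Z$.

\medskip

Let $r$ be a positive integer and let $z_1, \ldots, z_{2r}$ be distinct
complex numbers. For $I\subset\{1, \ldots, 2r\}$ with $|I|=r+1$ and for
$i\in I$, we set
$$
\lambda_{I, i}:=\prod_{j\in I\setminus\{i\}}\frac{1}{z_i-z_j}.
$$

\begin{lem}\label{lem4.1}
Let $p$ be a polynomial of degree less than $r$ and let $\zeta$ be an
indeterminate. Then
$$
\sum_{i\in I}\lambda_{I, i}\,p(z_i)=0\quad\text{and}\quad
\sum_{i\in I}\frac{\lambda_{I, i}}{\zeta-z_i}
=\prod_{i\in I}\frac{1}{\zeta-z_i}.
$$
\end{lem}

\begin{proof}
By Lagrange's formula, we have
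$$
p(\zeta)=\sum_{i\in I}\lambda_{I, i}\,p(z_i)
\prod_{j\in I\setminus\{i\}}(\zeta-z_j).
$$
The coefficient of $\zeta^r$ gives the first identity, and the case $p=1$
gives the second one.
\end{proof}

The following inequality will be applied to orders of poles. It gives the
effectivity of a certain divisor and, at the same time, shows that the
support of this divisor contains the singular locus of our variety.

\begin{lem}\label{lem4.2}
Let $\sigma$, $\eta_1, \ldots, \eta_{2r}$, and $e_1, \ldots, e_{2r}$ be
nonnegative real numbers. Assume that
$$
\max_{i\in I}e_i\geq \sigma+\sum_{i\in I}\eta_i
$$
for every $I\subset\{1, \ldots, 2r\}$ with $|I|=r+1$. Then there is a subset
$J\subset\{1, \ldots, 2r\}$ with $|J|=r$ such that
$$
\sum_{i=1}^{2r}e_i-r\sigma-\sum_{i=1}^{2r}\eta_i\geq \sum_{j\in J}e_j.
$$
\end{lem}

\begin{proof}
We choose $J$ so that $e_j\leq e_i$ whenever $j\in J$ and $i\notin J$. For
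$i\notin J$, the assumption for $I=J\cup\{i\}$ reads
$e_i\geq \sigma+\eta_i+\sum_{j\in J}\eta_j$. Adding these $r$ inequalities,
we get
$$
\sum_{i\notin J}e_i\geq r\sigma+\sum_{i\notin J}\eta_i+r\sum_{j\in J}\eta_j
\geq r\sigma+\sum_{i=1}^{2r}\eta_i,
$$
which is the desired inequality.
\end{proof}

Lemma \ref{lem4.3} is classical (see \cite{atiyah} and \cite{brion}). Since
the proof is short, we include it.

\begin{lem}\label{lem4.3}
Let $G=\mathbb G_a^N$. Then there exist an abelian variety $A$ of dimension
$N$ and a Zariski locally trivial $G$-torsor $T\to A$ with
$H^0(T, \mathcal O_T)=\mathbb C$.
\end{lem}

\begin{proof}
By taking products and using the K\"unneth formula, we may assume that
$N=1$. Let $A$ be an elliptic curve, and let $(\gamma_{\alpha\beta})$ be a
cocycle for an affine open cover $\{U_\alpha\}$ which represents a nonzero
class in $H^1(A, \mathcal O_A)$. We define $T$ by gluing the varieties
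$U_\alpha\times\mathbb A^1$, with fiber coordinates $t_\alpha$, by
$t_\alpha=t_\beta+\gamma_{\alpha\beta}$. A nonzero regular function on $T$
is given over $U_\alpha$ by a polynomial
$\sum_{i=0}^d\varphi_{\alpha, i}t_\alpha^i$ whose degree $d$ does not depend
on $\alpha$. The leading coefficients glue to a regular function on $A$,
so they are equal to a constant $\varphi_d\ne 0$. If $d>0$, then the next
coefficients satisfy
$$
\varphi_{\beta, d-1}-\varphi_{\alpha, d-1}=d\,\varphi_d\,\gamma_{\alpha\beta}.
$$
This is impossible because $(\gamma_{\alpha\beta})$ is not a coboundary.
Hence $d=0$ and the function is constant.
\end{proof}

\section{On actions of vector groups}\label{sec5}

In this section, we prove Theorem \ref{thm1.4} in a more precise form. We
make the pullback of a big divisor ample by adding an effective divisor
which contributes no new invariant sections.

\begin{thm}\label{thm5.1}
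Let $D$ be a big Cartier divisor on a smooth projective variety $Y$ of
dimension $n>0$. Then there exist a vector group $G$, a smooth projective
$G$-variety $Z$, a $G$-invariant surjective morphism $g:Z\to Y$, an
effective $G$-invariant divisor $F$ on $Z$, and a positive integer $b$ with
the following properties:
\begin{itemize}
\item[(i)] $Z$ has a dense $G$-stable open subset which is
$G$-equivariantly isomorphic over $Y$ to $Y^\circ\times G$, where
$Y^\circ\subset Y$ is open,
\item[(ii)] $g$ is smooth on $Z\setminus\Supp F$,
\item[(iii)] for every prime divisor $P$ on $Y$, there is a prime divisor
$Q$ on $Z$ such that $g(Q)=P$, $\mult_Qg^*P=1$, and $Q\not\subset\Supp F$,
and
\item[(iv)] $L:=g^*(bD)+F$ is ample.
\end{itemize}
\end{thm}

\begin{proof}
We divide the proof into four steps.

\begin{step}[Construction]\label{step1}
Let $H$ be a very ample divisor on $Y$. Since $D$ is big, there are a
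positive integer $b_0$ and an effective divisor $S$ such that
$$
b_0D\sim S+3H.
$$
Let $s\in H^0(Y, \mathcal O_Y(S))$ be a section with zero divisor $S$. We fix
$r\geq 1$ such that $|S+(r+1)H|$ is free, put $a:=n+1$, and take sections
$$
c=(c_1, \ldots, c_a),\qquad c_l\in H^0(Y, \mathcal O_Y(S+(r+1)H)),
$$
with no common zero. We also take nonzero sections
$u, w\in H^0(Y, \mathcal O_Y(H))$ whose zero divisors have no common
component. With $z_1, \ldots, z_{2r}$ as in Section \ref{sec4}, we put
$h_i:=u-z_iw$ and denote its zero divisor by $H_i$. For $i\ne j$, the
divisors $H_i$ and $H_j$ have no common component. Let $Y^\circ$ be the open
set where none of $s, w, h_1, \ldots, h_{2r}$ vanishes. Then
$$
\zeta:=\frac{u}{w}\quad\text{and}\quad \psi:=\frac{c}{s\,w^{r+1}}
$$
are regular functions on $Y^\circ$ with values in $\mathbb C$ and in
$\mathbb C^a$, respectively.

Let $G\simeq\mathbb G_a^{ar}$ be the additive group of polynomial maps
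$p:\mathbb C\to\mathbb C^a$ of degree less than $r$. On $Y^\circ\times G$, we
consider the $\mathbb C^a$-valued functions
$$
x_i(y, p):=\frac{\psi(y)}{\zeta(y)-z_i}+p(z_i)\qquad (1\leq i\leq 2r).
$$
For $I\subset\{1, \ldots, 2r\}$ with $|I|=r+1$, Lemma \ref{lem4.1} gives
\begin{equation}\label{eq5.1}
\sum_{i\in I}\lambda_{I, i}\,x_i=\frac{c}{s_I},\quad\text{where}\quad
s_I:=s\prod_{i\in I}h_i.
\end{equation}
Note that $w$ has disappeared from the right hand side.

An element of $G$ can be prescribed freely and uniquely at any $r$ of the
points $z_i$. Therefore, $(y, p)\mapsto(y, x_1, \ldots, x_{2r})$ is a closed
embedding of $Y^\circ\times G$ into $Y^\circ\times(\mathbb A^a)^{2r}$. We
embed $\mathbb A^a$ into $\mathbb P^a$ by $x\mapsto[1:x]$, and let
$$
Z_0\subset Y\times(\mathbb P^a)^{2r}
$$
be the closure of the image. We let $p\in G$ act trivially on $Y$ and by the
translation by $p(z_i)$ on the $i$-th factor $\mathbb P^a$. This action
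preserves $Z_0$ and lifts to the normalization $Z_1$ of $Z_0$. By
construction, $Y^\circ\times G$ is a $G$-stable open subset of $Z_1$.

Let $g_1:Z_1\to Y$ be the projection, and let $E_i$ be the pullback to $Z_1$
of the hyperplane at infinity of the $i$-th factor. We put
$$
D_1:=rS+\sum_{i=1}^{2r}H_i\quad\text{and}\quad
F_1:=\sum_{i=1}^{2r}E_i-g_1^*D_1.
$$
Then $F_1$ is a $G$-invariant Cartier divisor. Since $D_1+rH\sim rb_0D$, we
have
\begin{equation}\label{eq5.2}
L_1:=g_1^*(rb_0D)+F_1\sim g_1^*(rH)+\sum_{i=1}^{2r}E_i.
\end{equation}
Hence $L_1$ is ample, because $Z_1$ is finite over
$Y\times(\mathbb P^a)^{2r}$.
\end{step}

\begin{step}[Smooth charts]\label{step2}
For $J\subset\{1, \ldots, 2r\}$ with $|J|=r$, we put
$$
U_J:=Z_1\setminus\bigcup_{j\in J}\Supp E_j.
$$
We claim that $g_1$ and $(x_j)_{j\in J}$ define an isomorphism
$U_J\simeq Y\times(\mathbb A^a)^J$, and that
\begin{equation}\label{eq5.3}
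F_1|_{U_J}=(r-1)\,g_1^*\Bigl(\sum_{j\in J}H_j\Bigr)\Big|_{U_J}.
\end{equation}

Let $i\notin J$ and $I=J\cup\{i\}$. On $Y\times(\mathbb A^a)^J$, with fiber
coordinates $(x_j)_{j\in J}$, we consider the map to $\mathbb P^a$ given by
\begin{equation}\label{eq5.4}
\Bigl[\,\lambda_{I, i}\,s_I\ :\ c-s_I\sum_{j\in J}\lambda_{I, j}\,x_j\Bigr].
\end{equation}
It is a morphism since $c$ vanishes nowhere. The graph of these $r$
morphisms is an irreducible closed subvariety of the open set
$$
Y\times(\mathbb A^a)^J\times\prod_{i\notin J}\mathbb P^a
\subset Y\times(\mathbb P^a)^{2r}.
$$
By \eqref{eq5.1}, the part of the graph lying over $Y^\circ$ is the image of
$Y^\circ\times G$. Hence the graph is the intersection of $Z_0$ with this
open set. It is smooth, so it is not changed by the normalization. This
proves that $U_J\simeq Y\times(\mathbb A^a)^J$.

By \eqref{eq5.4}, for $i\notin J$ the divisor $E_i|_{U_J}$ is the pullback of
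$S+H_i+\sum_{j\in J}H_j$. Summing over $i\notin J$ and subtracting
$g_1^*D_1$, we obtain \eqref{eq5.3}.
\end{step}

\begin{step}[Effectivity]\label{step3}
We claim that
\begin{equation}\label{eq5.5}
F_1\geq 0\quad\text{and}\quad Z_1\setminus\Supp F_1\subset\bigcup_JU_J.
\end{equation}

Let $v$ be any divisorial valuation of $\mathbb C(Z_1)$. The value of $v$ on a
vector of rational functions will mean the minimum of its values on the
entries. We put
$$
e_i:=v(E_i)=\max\{0, -v(x_i)\},\qquad \sigma:=v(g_1^*S),\qquad
\eta_i:=v(g_1^*H_i).
$$
Since $c$ vanishes nowhere on $Y$, we have
$v(c/s_I)=-\sigma-\sum_{i\in I}\eta_i$. On the other hand, \eqref{eq5.1}
shows that $v(c/s_I)\geq-\max_{i\in I}e_i$. Thus Lemma \ref{lem4.2} applies,
and there is a subset $J$ with $|J|=r$ such that
\begin{equation}\label{eq5.6}
v(F_1)\geq\sum_{j\in J}v(E_j)\geq 0.
\end{equation}
Letting $v$ run over the prime divisors on the normal variety $Z_1$, we see
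that $F_1$ is effective. Next, let $z\in Z_1\setminus\Supp F_1$ be a closed
point, and take $v$ with center $z$. Then $v(F_1)=0$. By \eqref{eq5.6}, we
have $v(E_j)=0$ for every $j\in J$, which means that $z\in U_J$. This proves
\eqref{eq5.5}.

By Step \ref{step2}, it follows that $g_1$ is smooth outside $\Supp F_1$. In
particular, we have $\Sing Z_1\subset\Supp F_1$.
\end{step}

\begin{step}[Resolution]\label{step4}
Let $\mu:Z\to Z_1$ be a functorial resolution. It is a composite of
blow-ups whose centers lie over $\Sing Z_1$, and the action of $G$ lifts to
$Z$ (see \cite[Theorem 3.36 and Proposition 3.9.1]{kollar}). Hence there is
an effective divisor $\Theta$ on $Z$, supported in $\mu^{-1}(\Sing Z_1)$,
such that $-\Theta$ is $\mu$-ample. Every component of $\Theta$ is an
irreducible component of the $G$-stable closed set $\mu^{-1}(\Sing Z_1)$.
Since $G$ is connected, $\Theta$ is $G$-invariant.

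By Step \ref{step3}, we have $\Supp\Theta\subset\Supp\mu^*F_1$. Therefore,
for a sufficiently large integer $m$, the divisor
$$
F:=m\mu^*F_1-\Theta
$$
is effective with $\Supp F=\mu^{-1}(\Supp F_1)$, and $m\mu^*L_1-\Theta$ is
ample. We put $g:=g_1\circ\mu$ and $b:=mrb_0$. By \eqref{eq5.2}, we have
$g^*(bD)+F=m\mu^*L_1-\Theta$, which proves (iv). Since $\mu$ is an
isomorphism over the smooth locus of $Z_1$, (i) follows from Step
\ref{step1} and (ii) follows from Step \ref{step3}.

Finally, let $P$ be a prime divisor on $Y$. It is a component of at most one
of $H_1, \ldots, H_{2r}$. So we can choose $J$ with $|J|=r$ such that $P$ is
not a component of $H_j$ for any $j\in J$. We regard $U_J$ as an open subset
of $Z$, and let $Q$ be the closure of $P\times(\mathbb A^a)^J\subset U_J$.
Then $g(Q)=P$ and $\mult_Qg^*P=1$, and $Q\not\subset\Supp F$ by
\eqref{eq5.3}. This proves (iii).\qedhere
\end{step}
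\end{proof}

If $N$ is a $G$-invariant divisor on $Z$, then $G$ acts on the sections of
$\mathcal O_Z(N)$ through its action on $\mathbb C(Z)$. From Theorem
\ref{thm5.1}, we get:

\begin{cor}\label{cor5.2}
In Theorem \ref{thm5.1}, let $N$ be a divisor on $Y$, let $l$ be a
nonnegative integer, and let $V$ be a nonempty open subset of $Y$. Then the
pullback of rational functions gives an isomorphism
$$
H^0(V, \mathcal O_Y(N))\simeq H^0(g^{-1}(V), \mathcal O_Z(g^*N+lF))^G.
$$
In particular, $R(Z, L)^G\simeq R(Y, bD)$, and Theorem \ref{thm1.4} holds.
\end{cor}

\begin{proof}
Since $F$ is effective, the pullback is well defined, and it is injective.
By (i), we have $\mathbb C(Z)^G=\mathbb C(Y)$. So a nonzero element of the
right hand side is of the form $g^*\varphi$ with $\varphi\in\mathbb C(Y)$,
and
$$
g^*(\ddiv\varphi+N)+lF\geq 0
$$
on $g^{-1}(V)$. Let $P$ be a prime divisor on $Y$ which meets $V$, and let
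$Q$ be as in (iii). The coefficient of $Q$ in the above divisor is
$\mult_P(\ddiv\varphi+N)$. Hence $\varphi\in H^0(V, \mathcal O_Y(N))$. For the
last assertion, we take $V=Y$ and $N=lbD$ for every $l\geq 0$.
\end{proof}

\section{Fiber bundles over abelian varieties}\label{sec6}

In this section, we turn the invariant sections on $Z$ into the full
spaces of sections on another variety.

\medskip

Let $G$ and $g:Z\to Y$ be as in Theorem \ref{thm5.1}, and let $T\to A$ be as
in Lemma \ref{lem4.3}. We consider the associated fiber bundle
$$
X:=(T\times Z)/G.
$$
Explicitly, if $T$ is given by a cocycle
$\gamma_{\alpha\beta}:U_\alpha\cap U_\beta\to G$, then $X$ is obtained by
gluing the varieties $U_\alpha\times Z$ by means of the action of
$\gamma_{\alpha\beta}$ on $Z$. It is a smooth complete variety. Since $g$ is
$G$-invariant, it induces a surjective morphism $f:X\to Y$. We have a
commutative diagram
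$$
\xymatrix{
Z\ar[d]_-g & T\times Z\ar[l]\ar[d]^-q\ar[r] & T\ar[d]\\
Y & X\ar[l]^-f\ar[r]_-\pi & A
}
$$
in which $q$ is a $G$-torsor. For a $G$-invariant divisor $N$ on $Z$, the
divisors $U_\alpha\times N$ glue to a divisor on $X$, which we denote by
$N_X$. The map $N\mapsto N_X$ is additive and sends $g^*P$ to $f^*P$.

Let $\omega$ be the wedge product of a nonzero rational top form on $Y$ and
a nonzero translation invariant top form on $G$. By Theorem \ref{thm5.1}
(i), it is a $G$-invariant rational top form on $Z$. From now on, $K_Z$
denotes the $G$-invariant canonical divisor $\ddiv\omega$.

\begin{lem}\label{lem6.1}
The variety $X$ is projective and has the following properties.
\begin{itemize}
\item[(i)] $(K_Z)_X$ is a canonical divisor of $X$.
\item[(ii)] If $N$ is a $G$-invariant ample divisor on $Z$, then $N_X$ is nef.
\item[(iii)] For every $G$-invariant divisor $N$ on $Z$ and every nonempty
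open subset $V$ of $Y$, we have
$$
H^0(f^{-1}(V), \mathcal O_X(N_X))=H^0(g^{-1}(V), \mathcal O_Z(N))^G
$$
as subspaces of $\mathbb C(T\times Z)$.
\end{itemize}
\end{lem}

\begin{proof}
The divisor $L_X$ is $\pi$-ample, where $L$ is as in Theorem \ref{thm5.1}
(iv). Hence $X$ is projective.

Let $\omega_A$ be a nowhere vanishing top form on $A$. Since $\omega$ is
$G$-invariant, the forms $\omega_A\wedge\omega$ on $U_\alpha\times Z$ glue to
a rational top form on $X$. Its divisor is $(K_Z)_X$. This proves (i).

For (ii), we take $l>0$ such that $|lN|$ is free. Let $\mathcal E$ be the
vector bundle on $A$ associated with $T$ and the $G$-module
$H^0(Z, \mathcal O_Z(lN))$. Since $G$ is unipotent, this module has a
filtration whose quotients are trivial $G$-modules of dimension one. Thus
$\mathcal E$ is a successive extension of copies of $\mathcal O_A$, and so
it is nef (see \cite[Theorem 6.2.12]{lazarsfeld}). The evaluation maps on
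$U_\alpha\times Z$ glue to a surjection
$\pi^*\mathcal E\to\mathcal O_X(lN_X)$. Therefore, $N_X$ is nef.

Since $q$ is a $G$-torsor and $q^*N_X=T\times N$, the left hand side of
(iii) is the space of $G$-invariant elements of
$$
H^0(T\times g^{-1}(V), \mathcal O_{T\times Z}(T\times N))
=H^0(T, \mathcal O_T)\otimes H^0(g^{-1}(V), \mathcal O_Z(N)).
$$
We have $H^0(T, \mathcal O_T)=\mathbb C$ by Lemma \ref{lem4.3}, and (iii)
follows.
\end{proof}

\section{Proof of the main theorem:~Theorem \ref{thm1.2}}\label{sec7}

We first treat big divisors. In this case, a single variety $X$ works for
all the sufficiently large multiples of $D$.

\begin{thm}\label{thm7.1}
Let $D$ be a big Cartier divisor on a smooth projective variety $Y$ with
$\dim Y>0$. Let $F$ and $b$ be as in Theorem \ref{thm5.1}, and let
$f:X\to Y$ be as in Section \ref{sec6}. For a positive integer $k$, we put
$$
M_k:=f^*(kD)+\lfloor k/b\rfloor F_X-K_X.
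$$
Then we have:
\begin{itemize}
\item[(i)] $f_*\mathcal O_X(lF_X)=\mathcal O_Y$ for every integer $l\geq 0$,
\item[(ii)] $R(X, K_X+M_k)\simeq R(Y, kD)$, and
\item[(iii)] $M_k$ and $K_X+M_k$ are nef for every sufficiently large $k$.
\end{itemize}
\end{thm}

\begin{proof}
By Corollary \ref{cor5.2} and Lemma \ref{lem6.1} (iii), the pullback of
rational functions gives an isomorphism
$$
H^0(V, \mathcal O_Y(N))\simeq H^0(f^{-1}(V), \mathcal O_X(f^*N+lF_X))
$$
for every divisor $N$ on $Y$, every $l\geq 0$, and every nonempty open
subset $V$ of $Y$. These isomorphisms are compatible with multiplication.
This proves (i) and (ii).

We write $k=lb+j$ with $0\leq j<b$, and put
$$
N_k:=g^*(kD)+lF=lL+g^*(jD).
$$
Since $L$ is ample and $j$ takes only finitely many values, the
$G$-invariant divisors $N_k$ and $N_k-K_Z$ are ample for every sufficiently
large $k$. By Lemma \ref{lem6.1} (i), we have
$$
K_X+M_k=(N_k)_X\quad\text{and}\quad M_k\sim(N_k-K_Z)_X.
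$$
Both are nef by Lemma \ref{lem6.1} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
If $\kappa(W, D)>0$, then the assertion follows from Lemma \ref{lem2.1} and
Theorem \ref{thm7.1}. In the remaining cases, we take an elliptic curve as
$X$. If $\kappa(W, D)=0$, then $R(W, kD)$ is a polynomial ring in one
variable of degree one for a suitable $k$, and we put $M=0$. If
$\kappa(W, D)=-\infty$, then $R(W, D)=\mathbb C$, and we take a non-torsion
divisor of degree zero as $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.3}]
Zariski constructed a smooth projective surface $Y_0$ with a nef and big
divisor $D_0$ which is not semi-ample (see \cite{zariski} and
\cite[Section 2.3.A]{lazarsfeld}). On $Y=Y_0\times\mathbb P^{\kappa-2}$, let
$D$ be the sum of the pullbacks of $D_0$ and of the hyperplane class. Then
$D$ is nef and big, and is not semi-ample. The section ring of a nef and
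big divisor is finitely generated only if the divisor is semi-ample (see
\cite[Theorem 2.3.15]{lazarsfeld}). Hence no $R(Y, kD)$ is finitely
generated, and (i) follows from Theorem \ref{thm7.1}.

K\"uronya, Lozovanu, and Maclean gave an example of a big divisor $D$ with
transcendental volume in \cite[Section 3]{klm}. By passing to a resolution
and to a multiple, we may assume that $D$ is a Cartier divisor on a smooth
projective variety $Y$. By Theorem \ref{thm7.1}, the Iitaka volume of
$K_X+M_k$ is $k^{\dim Y}\vol(D)$. This proves (ii).
\end{proof}

The morphism $f$ in Theorem \ref{thm7.1} is the Iitaka fibration of
$K_X+M_k$. Let us see what becomes of the argument of \cite{fm} and
\cite[Section 7]{fl}. We put $B_k:=-\lfloor k/b\rfloor F_X$. Then
$(X, B_k)$ is sub klt, and we have
$$
K_X+B_k+M_k=f^*(kD)\quad\text{and}\quad
f_*\mathcal O_X(\lceil -B_k\rceil)=\mathcal O_Y.
$$
Apart from the nef divisor $M_k$, these are the conditions under which the
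moduli part is the pushforward of a nef $\mathbb Q$-divisor (see
\cite[Theorem 5.2]{fl}).

\begin{cor}\label{cor7.2}
For every sufficiently large $k$, the discriminant part of
$f:(X, B_k+M_k)\to Y$ is zero and the moduli part is $kD-K_Y$. If $Y$ is a
surface and $D$ is not nef, then, for every sufficiently large $k$, the
moduli part is not the pushforward of a nef $\mathbb Q$-divisor on a higher
model of $Y$.
\end{cor}

\begin{proof}
Let $P$ be a prime divisor on $Y$. By Theorem \ref{thm5.1} (iii), some
component of $f^*P$ dominates $P$, has multiplicity one, and is not
contained in $\Supp F_X$. Hence $b_P\leq 1$. If $f$ is smooth over the
generic point of $P$, then $b_P\geq 1$ because $B_k\leq 0$. By generic
smoothness, only finitely many $P$ remain.

For each of them, we fix a log resolution of $(X, f^*P+F_X)$. Let $\Gamma$ be
a prime divisor on this resolution which is mapped onto $P$ and has
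discrepancy less than $-1$ with respect to $(X, f^*P)$. There are only
finitely many such $\Gamma$. By Theorem \ref{thm5.1} (ii), $f$ is smooth
outside $\Supp F_X$. So the center of $\Gamma$ on $X$ lies in $\Supp F_X$,
and the pullback of $F_X$ has positive multiplicity along $\Gamma$.
Therefore, $(X, B_k+f^*P)$ is sub lc over the generic point of $P$ when $k$
is large. Thus $B_Y=0$ and $M_Y=kD-K_Y$ by \eqref{eq3.1}.

If $D$ is not nef, then neither is $kD-K_Y$ for large $k$. On a smooth
surface, the birational pushforward of a nef $\mathbb Q$-divisor is nef (see
\cite[Lemma 2.1]{fl}). This gives the last assertion.
\end{proof}

We end the paper with a remark on the limits of the construction.

\begin{rem}\label{rem7.3}
The variety $X$ in Theorem \ref{thm7.1} is birational to
$Y\times\mathbb P^N\times A$, where $N=\dim A=(n+1)r$. In particular, $K_X$
is not pseudo-effective, so our examples lie outside the range of
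\cite{oai-num}. The integer $r$ depends on $D$, and we do not obtain a bound
for $\dim X$ in terms of $\dim Y$. Moreover, our proof needs the passage to
a Veronese subring. We do not know which rings $R(W, D)$ occur with $k=1$.
\end{rem}

\end{document}
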